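# The exact weights of Ramanujan-type congruences for Siegel modular forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $p\ge5$ is a prime and $b$ is an integer prime to $p$. Unmarked congruences between series or their coefficients are modulo $p$. Put $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$ and $q^T=\mathbf e(\tfrac12\operatorname{tr}TZ)$.

We consider holomorphic Siegel modular forms $F=\sum a(T)q^T$ of degree $n\ge1$ and integral weight $k$, with $a(T)\in\mathbb Z_{(p)}$. Call $F$ *tame* if it is modular for $\Gamma(N)$ for some $N$ prime to $p$. The indices $T$ then have entries in $\mathbb Z_{(p)}$. Put
$$\operatorname{supp}F=\{T:a(T)\not\equiv0\},\qquad \mathbb DF=\sum\det(T)a(T)q^T .$$
We say that $F$ *has a congruence at $b$* if $a(T)\equiv0$ whenever $\det T\equiv b\pmod p$.

For $F\not\equiv0$, let $\rho(F)$ be the largest rank modulo $p$ of a matrix in $\operatorname{supp}F$. Thus $\rho(F)=n$ if and only if $\mathbb DF\not\equiv0$. If $\rho(F)<n$, then $F$ has a congruence at every $b$.

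### Known results

Dewar and Richter [DR] treat degree 2, level one and even weight. They show that $F$ has a congruence at $b$ if and only if $\mathbb D^{(p+1)/2}F\equiv-\left(\frac bp\right)\mathbb DF$. Under a hypothesis equivalent to $\rho(F)\ge1$, they show that a congruence forces
$$p\le k\quad\text{or}\quad p=2k-1 .$$
To my knowledge this is still the best non-existence theorem for these congruences.

Meher and Singh [MS] prove a Hermitian analogue in degree 2. The different case $b\equiv0$ is studied in [CCR], and in all degrees in [RR]. Böcherer, Kikuta and Takemori [BKT] restrict the weights of forms with $\rho(F)=r<n$ when $k-r/2$ is below roughly $p$, $2p$ or $3p$, depending on parities. Böcherer, Kodama and Nagaoka [BKN] construct such forms from theta series.

### New results

We replace the bound of [DR] by a necessary and sufficient condition.

**Theorem A.** *Consider forms of degree 2, level one and even weight $k>0$.*

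1. *There is a form $F$ with $\mathbb DF\not\equiv0$ and a congruence at some $b$ if and only if*
$$t(p-1)<k\le t(p+1)\quad\text{for some integer }t\ge1.\tag{A1}$$
*In that case $F$ can be chosen to have a congruence at every $b$ with $\left(\frac{-b}p\right)=1$.*

2. *There is a form $F$ with $\rho(F)\ge1$ and a congruence at some $b$ if and only if either (A1) holds, or $(k,p)\notin\{(8,5),(18,7)\}$ and*
$$s(p-1)\le 2k-1\le sp\quad\text{for some odd }s\ge1.\tag{A2}$$

For example, in weight 100 the theorem of [DR] leaves open all primes up to 97, and 199. The primes that occur are exactly $5,7,11,13,17,19,23,29,67,199$, and only the first six occur with $\mathbb DF\not\equiv0$.

The next theorem treats all degrees and all levels prime to $p$.

**Theorem B.** *Let $F\not\equiv0$ be tame, of degree $n$ and weight $k$, with a congruence at $b$. Put $r=\rho(F)$. Then there is an integer $s\ge0$ with $s\equiv r\pmod2$ such that*
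$$|2k-n-1-sp|\le s+1\qquad\text{if }r=n,\tag{B1}$$
$$s(p-1)\le2k-r\le sp\qquad\text{if }r<n.\tag{B2}$$
*Conversely, let $b$ and $0\le r\le n$ be given, and assume $p\ge n+2$ if $r=n$. If $k$ satisfies the corresponding condition, then such an $F$ exists, of some level prime to $p$.*

For $p\le n+1$, every weight $k\ge0$ carries a tame $F\not\equiv0$ with a congruence at $b$ (see §4). So the set of weights in which a congruence occurs is determined for all $n$ and all $p\ge5$.

**Corollary.** *Fix $n$ and $k>n/2+1$. Only $O(\sqrt k+n\log k)$ primes $p$ admit a tame $F\not\equiv0$ of degree $n$ and weight $k$ with a congruence. The implied constant is absolute. The exponent $1/2$ is optimal, already in degree 2 and level one.*

*Proof.* Since $2k>n+2$, Theorem B gives $s\ge1$ with $-s\le 2k-sp\le n+2+s$. If $p>\sqrt{2k}+1$, then $s<\sqrt{2k}$. Each $s$ allows at most $3+(n+2)/s$ values of $p$, which proves the bound.

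The intervals in (A1) leave no gaps once $t\ge(p-1)/2$. Hence
$$\text{(A1) holds whenever }k>(p-1)^2/2.\tag{1}$$
So for even $k$, every prime $5\le p<\sqrt{2k}+1$ occurs. ∎

The criterion of [DR] also extends, including to prime powers.

**Theorem C.** *Let $F$ be tame of any degree, and let $\mu,\nu\ge1$. Suppose $p^\mu\mid a(T)$ whenever $\det T\equiv b\pmod{p^\nu}$. Then $p^\mu\mid a(T)$ whenever $\left(\frac{\det T}p\right)=\left(\frac bp\right)$. In particular, $F$ has a congruence at $b$ if and only if $\mathbb D^{(p+1)/2}F\equiv-\left(\frac bp\right)\mathbb DF$.*

Thus Theorems A and B also govern progressions $\det T\equiv b\pmod{p^\nu}$. At level one, we make no existence claim beyond those in Theorem A.

For necessity, we reduce to one variable by the theta decomposition, as in [BKT]. We then use the theta-cycle method of Kiming and Olsson [KO], also used in [DR], with no restriction on the size of the weight. Sufficiency is proved by explicit constructions. Level one requires in addition a minimal-determinant argument and a level-lowering lemma for theta series.

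## 2. Forms in one variable

Let $\kappa\in\frac12\mathbb Z$, and let $e\in\{0,1\}$ have the parity of $2\kappa$. A *tame elliptic form* of weight $\kappa$ is a holomorphic function $f=\sum c(x)q^x$, where $q=\mathbf e(\tau)$ and $c(x)\in\mathbb Z_{(p)}$, such that:

- $f\eta^e$ is modular of weight $\kappa+e/2$ on some $\Gamma(M)$ with $p\nmid M$;
- $f^2$ is holomorphic at the cusps.

Here $\eta$ is Dedekind's function. Since $\eta^2$ has level 12, we may replace $e$ by any nonnegative integer of the same parity. The exponents $x$ lie in $\mathbb Z_{(p)}$.

The first lemma is a version of the square-class principle of Radu and Raum (see [Ra]).

**Lemma 1.** *Let $f$ be a tame elliptic form and $\beta\in\mathbb Z_{(p)}^\times$. If $p^\mu\mid c(x)$ for all $x\equiv\beta\pmod{p^\nu}$, then $p^\mu\mid c(x)$ whenever $\left(\frac xp\right)=\left(\frac\beta p\right)$.*

*Proof.* Put $Q=p^\nu$. Modulo $p^\mu$, the series $\eta^{eQp^\mu}$ equals $\eta(Q\tau)^{ep^\mu}$, which is invertible and has all its exponents in $Q\mathbb Z_{(p)}$. Multiplying by it changes neither the hypothesis nor the conclusion. So we may assume $\kappa\in\mathbb Z$. After rescaling $\tau$, we may assume that $f$ is modular on $\Gamma_1(M)$ with $p\nmid M$, and that $\beta\in\mathbb Z$. Put
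$$f_\beta=\sum_{x\equiv\beta\ (Q)}c(x)q^x=\frac1Q\sum_{u\bmod Q}\mathbf e(-u\beta/Q)\,f(\tau+u/Q).$$

Let $\gamma\in\Gamma_1(M)\cap\Gamma_0(MQ^2)$ have lower right entry $D$. Then
$$\begin{pmatrix}1&u/Q\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-uD^2/Q\\0&1\end{pmatrix}\in\Gamma_1(M).$$
Hence $f_\beta$ is modular on $\Gamma_1(MQ^2)$, and $f_\beta|\gamma=f_{\beta D^{-2}}$.

Diamond operators preserve $p$-integrality of the expansion at $\infty$, also when $p$ divides the level ([DeRa, VII.3.12], [DI, §12.3]). Apply this to $p^{-\mu}f_\beta$. Since $D$ can be any unit modulo $Q$, the lemma follows. ∎

We now use modular forms in the sense of Katz on the connected curve $X(M)$ over $\overline{\mathbb F}_p$, with $12\mid M$ and $p\nmid M$. Such a form is determined by its weight and its expansion at $\infty$. A classical form with $p$-integral expansion at $\infty$ reduces to such a form, compatibly with the expansions at all cusps.

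The Hasse invariant $H$ has weight $p-1$, and all its expansions equal 1. For $g\ne0$, write $g=H^cg'$ with $H\nmid g'$, and let $\omega(g)$ be the weight of $g'$. We need two facts.

**(K1)** [Ka] There is an operator $\theta$ that raises weights by $p+1$ and acts as $q\,d/dq$ at every cusp. If $p\nmid\omega(g)$, then $\theta g\ne0$ and $\omega(\theta g)=\omega(g)+p+1$.

**(K2)** If $g\neq0$ is $O(q^\lambda)$ at every cusp, then $\omega(g)\ge12\lambda$. Indeed, otherwise $g'^{12}/\eta^{24\omega(g)}$ would be a nonzero regular function on $X(M)$ vanishing at the cusps.

Let $f\not\equiv0$ be a tame elliptic form, and let $g$ be the reduction of $f\eta^{ep}$. Since $\theta(\eta^p)\equiv0$, the form $\theta^ig$ has expansion $\eta^{ep}\theta^if$. Whenever it is nonzero, put
$$w_i=2\omega(\theta^ig)-ep .$$
Each $\theta^ig$ is $O(q^{ep/24})$ at every cusp, so $w_i\ge0$ by (K2). By the definition and (K1),
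$$2\kappa\in w_0+2(p-1)\mathbb Z_{\ge0},\qquad w_{i+1}=w_i+2(p+1)-2(p-1)c_i,\tag2$$
where the $c_i\ge0$ are integers, and $c_i>0$ implies $p\mid w_i$.

**Lemma 2.** *Let $f\not\equiv0$ be a tame elliptic form of weight $\kappa$.*

(a) *If $\theta f\equiv0$, then $2\kappa=dp+2i(p-1)$ with integers $d,i\ge0$.*

(b) *Suppose $\theta f\not\equiv0$, and that for some sign $\varepsilon$ we have $c(x)\equiv0$ whenever $\left(\frac xp\right)=\varepsilon$. Then $\min_{i\ge1}w_i=3+dp$ with $d\ge0$, and*
$$2\kappa=3+dp+2i(p-1)+2j(p+1)$$
*with integers $i\ge0$ and $j\ge-1$, where $j=-1$ only if $d\ge2$.*

*Proof.* (a) By (K1), $p\mid w_0$. Now use (2).

(b) Put $h=(p-1)/2$. We have $\theta^{h+1}f\equiv-\varepsilon\theta f$, so $\theta^{h+1}g=-\varepsilon H^{h+1}\theta g$. Hence $w_{i+h}=w_i$ for $i\ge1$. By (2), the sum of the $c_i$ over a period is $h+1$.

Choose $i\ge1$ with $c_i>0$, and let $i+l$ be the next index with $c_{i+l}>0$. Then $1\le l\le h$ and $1\le c_i\le h+1$. Moreover
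$$0\equiv w_{i+l}-w_i\equiv2(l+c_i)\pmod p .$$
This forces $l=h$ and $c_i=h+1$. So the values in a period are $w+2u(p+1)$ for $0\le u<h$, where
$$w=w_{i+1}\equiv2+2(h+1)\equiv3\pmod p.$$
Since $w\ge0$ and $p>3$, we have $w=3+dp$ with $d\ge0$.

Write $w_1=w+2u(p+1)$. Then
$$w_0=w+2(u-1)(p+1)+2(p-1)c_0 .$$
By (2) it suffices to put $w_0$ in the required form. If $u\ge1$, it already is. If $u=c_0=0$, take $j=-1$; then $w_0=1+(d-2)p\ge0$ gives $d\ge2$.

Finally let $u=0$ and $c_0>0$. Then $p\mid w_0$, so $2c_0\equiv1\pmod p$ and $c_0\ge h+1$. Therefore
$$w_0=w+2(h-1)(p+1)+2(p-1)(c_0-h-1),$$
which has the required form. ∎

## 3. Theorem C and necessity in Theorem B

**Lemma 3.** *Let $F$ be tame of degree $r+1$ and weight $k$. Let $S$ be a positive definite $r\times r$ matrix over $\mathbb Z_{(p)}$ with $p\nmid\det S$, and let $y\in\mathbb Q^r$. Then*
$$f_{S,y}=\sum_{T=\left(\begin{smallmatrix}*&{}^ty\\y&S\end{smallmatrix}\right)}a(T)\,q^{\det T/(2\det S)}$$
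*is a tame elliptic form of weight $k-r/2$.*

*Proof.* For $r=0$ the series is $F$ itself. In general this is the theta decomposition ([EZ, §5], [Zi]); we check the level.

Let $F$ have level $N$. We may assume that $NS$ is even integral and $y\in N^{-1}\mathbb Z^r$, since otherwise $f_{S,y}=0$. The Fourier–Jacobi coefficient of $F$ at $S$ equals
$$\sum_{y\in N^{-1}\mathbb Z^r/NS\mathbb Z^r}f_{S,y}(\tau)\,\vartheta_y(\tau,z),\qquad \vartheta_y=\sum_{v\in y+NS\mathbb Z^r}q^{{}^tvS^{-1}v/2}\,\mathbf e({}^tvz).$$
The $\vartheta_y$ are the theta functions of the cosets of the even lattice with Gram matrix $N^2S$ in its dual. They are linearly independent as functions of $z$, and they transform by the Weil representation of this lattice.

This lattice has determinant prime to $p$. So the $\eta^{-r}\vartheta_y$ are invariant under the weight 0 Jacobi action of some $\Gamma(M)$ with $N\mid M$ and $p\nmid M$. Hence $\eta^rf_{S,y}$ has weight $k$ on $\Gamma(M)$.

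For $\gamma\in\mathrm{SL}_2(\mathbb Z)$, the transform of $f_{S,y}$ is a linear combination of theta components of $F|\gamma$. These have nonnegative exponents, so $f_{S,y}^2$ is holomorphic at the cusps. ∎

We shall use the following normalization. If $T_0$ has rank at least $r$ modulo $p$, then for some $U\in\mathrm{SL}_n(\mathbb Z)$ the lower right $r\times r$ block of ${}^tUT_0U$ is invertible modulo $p$. To see this, diagonalize over $\mathbb F_p$ and lift. The corresponding substitution in $F$ preserves the level, and the determinants and ranks of the indices.

**Proof of Theorem C.** Let $T_0>0$ satisfy $\left(\frac{\det T_0}p\right)=\left(\frac bp\right)$. We may assume that its lower right block $S$ of size $n-1$ is invertible modulo $p$. Then $a(T_0)$ is a coefficient of some $f_{S,y}$. Lemma 1 with $\beta=b/(2\det S)$ gives $p^\mu\mid a(T_0)$.

The last assertion follows because $x^{(p+1)/2}+\left(\frac bp\right)x\not\equiv0\pmod p$ exactly when $\left(\frac xp\right)=\left(\frac bp\right)$. ∎

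Conditions (B1) and (B2), including the parity condition on $s$, are respectively equivalent to
$$2k=n+2e+dp+2i(p-1)+2j(p+1),\qquad e\in\{0,1\},\quad d,i,j\ge0,\tag3$$
$$2k=r+dp+2i(p-1),\qquad d,i\ge0.\tag4$$
For (4), take $s=d+2i$. Given (3), take $s=d+2i+2j$. Conversely, given (B1), the number $v=2k-n-1-sp$ is odd. Take $(e,i,j)=(1,0,\frac{v-1}2)$ if $v>0$, and $(e,i,j)=(0,\frac{-v-1}2,0)$ if $v<0$. In both cases put $d=s-2i-2j\ge0$.

**Necessity for $r=n$.** Choose $T_0\in\operatorname{supp}F$ with $p\nmid\det T_0$, normalized as in the last proof. The form $f_{S,y}$ containing $a(T_0)$ has $2\kappa=2k-n+1$. By Theorem C it satisfies the hypotheses of Lemma 2(b). If $j\ge0$, we obtain (3) with $e=1$. If $j=-1$, we obtain $2k=n+(d-2)p+2i(p-1)$ with $d\ge2$, which is (3) with $e=0$.

**Necessity for $r<n$.** Choose $T_0\in\operatorname{supp}F$ of rank $r$ modulo $p$, normalized so that its lower right $r\times r$ block $S$ is invertible modulo $p$.

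We first reduce to degree $r+1$, using the "integral extracts" of Böcherer and Nagaoka (see [BKT, §3]). For $M$ prime to $p$, let $G$ be the subseries of $F$ over $T\in T_0+M\operatorname{Sym}_n(\mathbb Z)$. It is a linear combination of translates $F(Z+B)$ with $B\in\operatorname{Sym}_n(\mathbb Z_{(p)})$, so it is tame.

Let $T_0'$ and $T_0''$ be the diagonal blocks of $T_0$ of sizes $n-r-1$ and $r+1$. Restrict $G$ to block diagonal $Z$, and take the coefficient at $T_0'$ in the first block. This gives a tame form $F'$ of degree $r+1$ and weight $k$.

Semidefinite matrices with given diagonal blocks have bounded entries. So for large $M$, the coefficient of $F'$ at $T_0''$ is exactly $a(T_0)$. Every matrix in $\operatorname{supp}F'$ is a block of a matrix in $\operatorname{supp}F$, so its determinant is divisible by $p$.

Lemma 3, applied to $F'$, now gives $f\not\equiv0$ of weight $k-r/2$ with $\theta f\equiv0$. Lemma 2(a) gives (4). ∎

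## 4. Sufficiency in Theorem B

For a positive definite even lattice $L$, put $\Theta_L=\sum_{x\in L^n}q^{\operatorname{Gram}(x)}$. Write $L(c)$ for $L$ with its form multiplied by $c$. If $\sigma$ is an isometry of $L$ of order $p$, counting orbits gives
$$\Theta_L\equiv\Theta_{L^\sigma}.\tag5$$

Let $A=A_{p-1}$ be the root lattice. The group $A^*/A$ has order $p$ and is generated by a vector $v$ with $v\cdot v=(p-1)/p$. The cyclic shift of the $p$ coordinates fixes no nonzero vector of $A$ and acts trivially on $A^*/A$.

Adjoin $(v,v)$ to $A\perp A(p-1)$. The result is an even lattice of rank $2p-2$ and determinant $(p-1)^{p-1}$. The shift acts on it without nonzero fixed vectors. So its theta series is a tame form $E\equiv1$ of weight $p-1$.

The next lemma is the Rankin–Cohen argument of [BN], in the form we need.

**Lemma 4.** *Let $p\ge n+2$ and $2k\ge n$. Let $F$ and $E\equiv1$ be forms of weights $k$ and $l=p-1$ on $\Gamma(N)$, with $p\nmid N$. Then $\mathbb DF$ is congruent to a form of weight $k+p+1$ on $\Gamma(N)$.*

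*Proof.* Write $\det(R+\lambda S)=\sum_{\alpha=0}^n P_\alpha(R,S)\lambda^\alpha$, and put
$$Q=\sum_{\alpha=0}^n C_\alpha P_\alpha,\qquad C_0=1,\qquad C_{\alpha+1}=-\frac{2k-n+1+\alpha}{2l-\alpha}\,C_\alpha .$$
The denominators lie between $p+1$ and $2p-2$, so $Q$ is $p$-integral. Also $Q({}^tURU,{}^tUSU)=\det(U)^2Q(R,S)$.

Let $W$ be the matrix obtained by stacking a $2k\times n$ matrix $X$ on a $2l\times n$ matrix $Y$. We have $2k,2l\ge n$. Ibukiyama's criterion [EI, §2] states that
$$\sum_{T_1,T_2}Q(T_1,T_2)\,a_F(T_1)a_E(T_2)\,q^{T_1+T_2}\tag6$$
is modular of weight $k+l+2$, provided that $Q({}^tXX,{}^tYY)$ is killed by all the operators $\Delta_{uv}=\sum_m\partial^2/\partial W_{mu}\partial W_{mv}$.

By Cauchy–Binet, $P_\alpha({}^tXX,{}^tYY)=\sum(\det W_I)^2$. The sum is over sets $I$ of $n$ rows, exactly $\alpha$ of which lie in $Y$. Moreover
$$\Delta_{uv}(\det W_I)^2=2(-1)^{u+v}\sum_{J\subset I,\ |J|=n-1}W_{J,\hat u}W_{J,\hat v},$$
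where $W_{J,\hat u}$ is the minor with rows $J$ and with column $u$ omitted. A set $J$ with $\alpha$ rows in $Y$ therefore contributes with the factor
$$(2k-n+1+\alpha)C_\alpha+(2l-\alpha)C_{\alpha+1}=0 .$$
So (6) is modular. Since $E\equiv1$ and $Q(T,0)=\det T$, it is congruent to $\mathbb DF$. ∎

Formal Fourier series over $\mathbb F_p$ with semidefinite indices of bounded denominator form an integral domain. This has the following consequence.

$(*)$ Multiplying by the $p$-th power of a nonzero series does not change the set of residue classes modulo $p$ met by the support.

Now suppose that (3) or (4) holds. In case (3) put $r=n$, and in case (4) put $e=j=0$. Choose a positive definite even diagonal $r\times r$ matrix $S$ with $p\nmid\det S$. If $r=n$, choose it with $\left(\frac{\det S}p\right)=-\left(\frac bp\right)$. Put
$$G=\sum_{\substack{X\in\mathbb Z^{r\times n}\\X\equiv(1_r\ 0)\bmod3}}(\det X)^e\,q^{{}^tXSX},\qquad \vartheta=\sum_{x\in\mathbb Z^{1\times n}}q^{2\,{}^txx}.$$
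The factor $(\det X)^e$ is omitted if $e=0$, and $G=1$ if $r=0$.

By Minkowski's lemma, an integral matrix of finite order that is congruent to $1$ modulo 3 is the identity. So the coefficient of $G$ at $\operatorname{diag}(S,0)$ is 1, and $\rho(G)=r$. Every index of $G$ has determinant $0$ or $\det S\cdot(\det X)^2$. Hence $G$ has a congruence at $b$.

The product $G\vartheta^{dp}$ is a theta series of even rank $r+dp$, with a characteristic of denominator 3 and the pluriharmonic coefficient $(\det X)^e$. It is therefore modular of weight $(r+dp)/2+e$, and its level involves only primes dividing $6\det S$ (see [Fr]).

Multiply it by $E^i$ and apply Lemma 4 $j$ times. We obtain a tame form of weight $k$ with
$$F\equiv\mathbb D^j(G\vartheta^{dp}).$$
By $(*)$, $F$ has $\rho(F)=r$ and a congruence at $b$. This proves Theorem B. ∎

The hypothesis $p\ge n+2$ was used only when $j>0$. If $p\le n+1$, any $k\ge0$ can be written as $2k=r+dp$ with $0\le r\le p-1\le n$. The construction with $e=i=j=0$ then proves the assertion made after Theorem B.

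## 5. Degree 2 and level one

In this section $n=2$. We use two results from [Na], the first of which rests on Igusa's work.

- The ring of level one forms of even weight over $\mathbb Z_{(p)}$ is $\mathbb Z_{(p)}[E_4,E_6,\chi_{10},\chi_{12}]$, with the generators normalized as in [DR].
- This ring contains a form $E\equiv1$ of weight $p-1$.

In particular, Lemma 4 applies at level one.

### 5.1. Necessity in Theorem A

If $\rho(F)=1$, then (A2) is just (B2). So suppose that $\rho(F)=2$ and that $F$ has a congruence. We prove (A1).

Let $\delta$ be the least determinant prime to $p$ of a matrix in $\operatorname{supp}F$. It is attained at a reduced matrix
$$T_0=\begin{pmatrix}2\alpha&\beta\\\beta&2\gamma\end{pmatrix},\qquad 0\le\beta\le\alpha\le\gamma,$$
and $\delta\ge3\alpha\gamma\ge3\gamma$. One of the primitively represented values $\alpha$, $\gamma$, $\alpha-\beta+\gamma$ is prime to $p$. Call it $m$. Then $m\le2\gamma\le2\delta/3$.

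After a change of basis, $T_0$ has lower right entry $2m$. So $a(T_0)$ is a coefficient of one of the forms $f_y=f_{(2m),y}$, with $y$ taken modulo $2m$. Call this form $f$. By Theorem C and Lemma 2(b),
$$\min_{i\ge1}w_i=3+dp,\qquad 2k-1=3+dp+2i(p-1)+2j(p+1),$$
with $d,i\ge0$ and $j\ge-1$. Since $k$ is even, $4\mid d$.

We claim that $d\ne0$. Since $F$ has level one, the vector $(f_y)_y$ transforms under the full modular group by a Weil representation. Its matrix entries are integral away from $2m$ [EZ, §5]. So at every cusp, the expansion of $f\eta^p$ is $\eta^p$ times a $p$-integral combination of the $f_y$.

By the minimality of $\delta$, for all $y$ and all $i\ge1$ the exponents of $\theta^if_y$ modulo $p$ are at least $\delta/(4m)\ge3/8$. Now (K2), with $\lambda=p/24+3/8$, gives $w_i\ge9$ for all $i\ge1$. This proves the claim.

Write $d=4d'$ with $d'\ge1$. Then
$$k=(d'+j+1)(p+1)+(d'+i-1)(p-1).$$
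The first coefficient is positive and the second is nonnegative. So (A1) holds with $t$ equal to their sum. ∎

### 5.2. Lowering the level of a theta series

The cases $d=1,2$ of the next lemma are known from work of Böcherer and Nagaoka; see [BKN, §4]. We need arbitrary $d$. The device of an auxiliary prime also appears in [BKN, §5].

**Lemma 5.** *Let $p\ge7$. Let $L$ be a positive definite even lattice of rank $m$ with $L^*/L\cong(\mathbb Z/p)^d$, $d\ge1$. Then $\Theta_L$ is congruent to a level one form of weight $k=(m+d(p-1))/2$.*

*Proof.* The rank $m$ is even because $\det L$ is odd. Choose an odd prime $\ell$ that is a primitive root modulo $p$. Then $\ell$ is a nonresidue, and $p\nmid(1+\ell)(1+\ell^2)$.

For $c\in\{1,\ell\}$, let $K_c$ be the orthogonal sum of $A(c)$ and $d-1$ copies of $A$. The $p$-parts of the discriminant forms of $K_1$ and $K_\ell$ are the two nondegenerate quadratic spaces of dimension $d$ over $\mathbb F_p$. So one of them is anti-isometric to $L^*/L$.

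Gluing along an anti-isometry gives an even lattice $\Lambda\supset L\perp K_c$ of rank $2k$. In it $L$ is primitive, and $\Lambda^*/\Lambda\cong A/cA$. Let $\sigma$ act trivially on $L$ and by the cyclic shift on each summand of $K_c$. It acts trivially on the glue group, so it preserves $\Lambda$, and $\Lambda^\sigma=L$.

If $c=1$, then $\Lambda$ is unimodular and (5) proves the lemma.

Let $c=\ell$. On $\Lambda^*/\Lambda$ we have $1+\sigma+\dots+\sigma^{p-1}=0$, so $\sigma$ fixes only the zero class. Thus $(\Lambda^*)^\sigma=L$. Milgram's formula gives, in the ring of algebraic integers,
$$u:=\mathbf e(k/4)\,\ell^{(p-1)/2}=\sum_{x\in\Lambda^*/\Lambda}\mathbf e(x\cdot x/2)\equiv1\pmod p .$$
It follows that $\mathbf e(k/4)=-1$. So $k$ is even, and $\Theta_\Lambda$ is modular on $\Gamma_0(\ell)$ with trivial character.

For $j=0,1,2$, let $J_j\in\mathrm{Sp}_4(\mathbb Z)$ be the inversion in the first $j$ coordinates. Poisson summation and counting $\sigma$-orbits give
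$$\Theta_\Lambda|J_j=u^{-j}\sum_{x\in(\Lambda^*)^j\times\Lambda^{2-j}}q^{\operatorname{Gram}(x)}\equiv\Theta_L .$$

The $(1+\ell)(1+\ell^2)$ cosets in $\Gamma_0(\ell)\backslash\mathrm{Sp}_4(\mathbb Z)$ have representatives
$$J_j\begin{pmatrix}1&B\\0&1\end{pmatrix}\begin{pmatrix}U&0\\0&{}^tU^{-1}\end{pmatrix}.$$
Here $U\in\mathrm{SL}_2(\mathbb Z)$, and $B$ runs over the symmetric $j\times j$ matrices modulo $\ell$, padded with zeros [BKN, §2.2].

The last two factors permute Fourier coefficients and multiply them by roots of unity, and they fix $\Theta_L$. Summing over $B$ leaves rational coefficients. So the trace of $\Theta_\Lambda$ to level one has coefficients in $\mathbb Z_{(p)}$ and is congruent to $(1+\ell)(1+\ell^2)\Theta_L$. Dividing by this unit proves the lemma. ∎

### 5.3. Sufficiency of (A1)

We first find a level one form $F_1$ of weight $p+1$ with $\rho(F_1)=2$ and a congruence at every $b$ with $\left(\frac{-b}p\right)=1$. It is enough to check $\rho(F_1)\ge1$ and the congruences. Indeed, no odd $s$ satisfies $s(p-1)\le2p+1\le sp$, so (B2) excludes $\rho(F_1)=1$.

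Let $p\ge7$. Take a maximal order $\mathcal O$ in the definite quaternion algebra of discriminant $p$, with the form $\operatorname{tr}(x\bar y)$. Then $\mathcal O^*/\mathcal O\cong(\mathbb Z/p)^2$, and Lemma 5 gives $F_1\equiv\Theta_{\mathcal O}$ of weight $p+1$. Its coefficient at $\operatorname{diag}(2,0)$ is congruent to $|\mathcal O^\times|\in\{2,4,6\}$, so $\rho(F_1)\ge1$.

The quotient of $\mathcal O/p\mathcal O$ by the radical of the form is the anisotropic plane $\mathbb F_{p^2}$. So $-\det T$ is never a nonzero square modulo $p$ for $T\in\operatorname{supp}F_1$, as required.

For $p=5$, take $F_1=E_6$. Its coefficient at $\operatorname{diag}(2,0)$ is $-504\not\equiv0$. By Lemma 4, $\mathbb DE_6$ is congruent to a combination of $E_4^3$, $E_6^2$ and $\chi_{12}$. Its singular coefficients vanish, so it is congruent to a multiple of $\chi_{12}$. By the table in [DR, §3], $\chi_{12}$ has congruences at $b\equiv1,4\pmod5$. Hence so does $E_6$.

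If an even $k$ satisfies (A1), then $k=a(p+1)+(t-a)(p-1)$ with $1\le a\le t$. By Lemma 4, $E^{t-a}\,\mathbb D^{a-1}F_1$ is congruent to a level one form of weight $k$. This form has the required properties, which proves Theorem A(1). ∎

### 5.4. Sufficiency of (A2)

By (1) we may assume $k\le(p-1)^2/2$, that is, $2k-1\le p(p-2)$. Write $2k-1=dp+2i(p-1)$ as in (4). Since $k$ is even, $d\equiv p-2\pmod4$. Also $1\le d\le p-2$, and $d=p-2$ only if $k=(p-1)^2/2$.

Suppose first that $d<p-2$. Then $p\ge7$. Since $d+1\equiv p-1\pmod4$, there is a positive definite even lattice $L_0$ of rank $d+1$ and determinant $p$. Ranks 2, 4, 6, 8 are given in [BKN, §4], and one adds copies of the $E_8$ lattice.

The even lattice $L=L_0^*(p)$ has $L^*/L\cong(\mathbb Z/p)^d$, and its Gram matrix has rank 1 modulo $p$. Lemma 5 gives a level one form $G_d\equiv\Theta_L$ of weight $(dp+1)/2$. Its constant term is nonzero modulo $p$, and $\rho(G_d)\le1$.

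If $\rho(G_d)=0$, then (B2) gives $s$ with $s(p-1)\le dp+1\le sp$. Then $s\ge d+1$, and so $p\le d+2$, a contradiction. Hence $\rho(G_d)=1$, and $G_dE^i$ is the required form.

If $d=p-2$ and $p\ge11$, take $G_{d-8}E_4^p$. It has weight $k$, and $\rho=1$ by $(*)$.

The only remaining pairs are $(k,p)=(8,5)$ and $(18,7)$.

### 5.5. The two exceptions

Neither pair satisfies (A1). We show that in both cases a form with a congruence is constant modulo $p$.

For $(8,5)$, every form is a multiple of $E_4^2$, and $E_4\equiv1\pmod 5$.

For $(18,7)$, a form $F$ with a congruence has $\mathbb DF\equiv0$ by Theorem A(1). Since $E_6\equiv1\pmod 7$, we can write
$$F\equiv c_0+c_1E_4^3+c_2E_4^2\chi_{10}+c_3E_6\chi_{12}.$$
Let $R=\mathbb Z[\xi]$ with $\xi=(1+\sqrt{-7})/2$, equipped with the form $\operatorname{tr}(x\bar y)$. Lemma 5 gives $E_4\equiv\Theta_R$, so $E_4^3\equiv\Theta_{R^3}$. We compute the coefficients of $\Theta_{R^3}$ at
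$$T_1=\begin{pmatrix}2&1\\1&8\end{pmatrix},\qquad T_2=\begin{pmatrix}4&1\\1&4\end{pmatrix},$$
which are both primitive of determinant 15. Below, the norm of $x\in R^3$ means $\sum x_i\bar x_i$.

*At $T_1$.* There are 6 choices for the first vector. The corresponding coordinate of the second vector has 2 choices, each of norm 2. Its other two coordinates have total norm 2, which gives 12 choices. The coefficient is $144$.

*At $T_2$.* There are 12 vectors of norm 2 with a single nonzero coordinate, equal to $\pm\xi$ or $\pm\bar\xi$. There are 12 more with two coordinates $\pm1$. Pairings within the first type are $0,\pm3,\pm4$, and pairings within the second type are even. Each vector of the first type pairs to 1 with exactly 4 vectors of the second. The coefficient is $2\cdot12\cdot4=96$.

The cusp forms of weight 18 form a space of dimension $2=\dim S_{34}(\mathrm{SL}_2(\mathbb Z))$. So they all lie in the Maass space [EZ, §6], and each has equal coefficients at $T_1$ and $T_2$. Since $144\not\equiv96\pmod7$, the relation $\mathbb DF\equiv0$ gives $c_1\equiv0$.

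The coefficients of $F$ at $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$ are now congruent to $c_2+c_3$ and $-2c_2+10c_3$. Both vanish modulo 7, so $c_2\equiv c_3\equiv0$. Hence $F\equiv c_0$. This completes the proof of Theorem A. ∎

## References

[BKN] S. Böcherer, H. Kodama, S. Nagaoka, *On the kernel of the theta operator mod p*, arXiv:1707.03680.

[BKT] S. Böcherer, T. Kikuta, S. Takemori, *Weights of the mod p kernel of the theta operators*, arXiv:1606.06390.

[BN] S. Böcherer, S. Nagaoka, *On mod p properties of Siegel modular forms*, Math. Ann. 338 (2007).

[CCR] D. Choi, Y. Choie, O. Richter, *Congruences for Siegel modular forms*, Ann. Inst. Fourier 61 (2011).

[DeRa] P. Deligne, M. Rapoport, *Les schémas de modules de courbes elliptiques*, Lecture Notes in Math. 349.

[DI] F. Diamond, J. Im, *Modular forms and modular curves*, CMS Conf. Proc. 17 (1995).

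[DR] M. Dewar, O. Richter, *Ramanujan congruences for Siegel modular forms*, arXiv:0910.0787.

[EI] W. Eholzer, T. Ibukiyama, *Rankin–Cohen type differential operators for Siegel modular forms*, Internat. J. Math. 9 (1998).

[EZ] M. Eichler, D. Zagier, *The theory of Jacobi forms*, Birkhäuser, 1985.

[Fr] E. Freitag, *Singular modular forms and theta relations*, Lecture Notes in Math. 1487.

[Ka] N. Katz, *A result on modular forms in characteristic p*, Lecture Notes in Math. 601.

[KO] I. Kiming, J. Olsson, *Congruences like Ramanujan's for powers of the partition function*, Arch. Math. 59 (1992).

[MS] J. Meher, S. K. Singh, *Congruences in Hermitian Jacobi and Hermitian modular forms*, arXiv:1908.05980.

[Na] S. Nagaoka, *Note on mod p Siegel modular forms*, Math. Z. 235 (2000).

[Ra] M. Raum, *Relations among Ramanujan-type congruences I, II*, arXiv:2010.06272 and arXiv:2105.13170.

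[RR] M. Raum, O. Richter, *The structure of Siegel modular forms modulo p and U(p) congruences*, arXiv:1312.5590.

[Zi] C. Ziegler, *Jacobi forms of higher degree*, Abh. Math. Sem. Univ. Hamburg 59 (1989).
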